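\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{deff}{Definition}[section]

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\begin{center}\large\bf NON-NORMAL SIMPLE POLYTOPES\\
WITH LONG EDGES
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gubeladze \cite{G} has proved that a lattice polytope is normal when its
edges are long compared with its dimension. A conjecture of 2007, which
extends Oda's conjecture, predicts that a simple polytope is normal as soon
as its edges are as long as the heights of the Hilbert bases of its corner
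cones. We disprove this conjecture, and we show that no function of these
heights can work: there are non-normal simplices of height one whose edges
grow linearly with the dimension. Their toric varieties can be chosen
Gorenstein, terminal and smooth in any given codimension. We also prove a
corrected and nearly sharp form of the conjecture for simplices.
\end{abstract}

This work concerns the normality of simple lattice polytopes. A lattice
polytope $P$ is normal if, for each $j\geq1$, every lattice point of $jP$ is
a sum of $j$ lattice points of $P$. Equivalently, the ring of sections of the
corresponding ample line bundle on the toric variety $X_P$ is generated in
degree one. Oda \cite{O} has asked whether $P$ is normal whenever $X_P$ is
smooth. This is now known in dimension three, by work of Micha{\l}ek and of
Curtis and Liu \cite{CL}, and it is open in general (see \cite{HHu}).

If $P$ has dimension $d\geq2$, then $tP$ is normal for each $t\geq d-1$ (see
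\cite{EW} and \cite{BGT}). Gubeladze \cite{G} has shown that long edges are
enough, even if the polytope is not a dilation. We quote his theorem with the
constant of Haase and Hofmann \cite{HH}.

\begin{thm}\label{GHH}
A lattice polytope of dimension $d$ whose edges have lattice length at least
$2d(d+1)$ is normal.
\end{thm}

This theorem answers the qualitative part of a conjecture proposed at the
2007 Oberwolfach workshop on projective normality (see \cite{HHM} and the
introduction of \cite{G}). The precise part of that conjecture asks for a
bound which depends only on the cones at the vertices. Let $\ell(P)$ be the
least lattice length of an edge of a simple polytope $P$. Let $h(P)$ be the
largest height of an element of the Hilbert basis of a corner cone of $P$,
where the primitive edge vectors have height one.

\begin{conj}[Long edge conjecture]\label{conj}
A simple lattice polytope $P$ with $\ell(P)\geq h(P)$ is normal.
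\end{conj}

A smooth polytope has $h(P)=1$, so this statement contains Oda's conjecture.
As far as we know it has remained open. We will prove that it is false.

Our smallest counterexample can be described at once. Consider the lattice of
the integral $3\times4$ matrices in which the four entries of each row have
the same parity. Let $P$ be the simplex of the non-negative real matrices
whose entries add up to $6$. It has dimension $11$, and we will see that
$h(P)=2$ and $\ell(P)=3$. The matrix with all entries equal to $1$ is a
lattice point of $2P$. A non-negative matrix of the lattice which lies below
it consists of whole rows, so its entries cannot add up to $6$. Thus $P$ is
not normal.

The work has two parts. In the first one we will develop the general tools.
We will prove that a lattice simplex is normal if $2\ell(P)\geq b(P)+h(P)$,
where $b(P)$ is the largest height of a lattice point in the fundamental
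parallelepiped of a corner cone (Theorem~\ref{pos}). In particular the
conjecture becomes true for simplices when $h$ is replaced by $b$. Then we
will construct simplices from many copies of one graded cone. Their heights
are controlled by a single copy, while an obstruction to normality adds up
over all the copies.

In the second part we will apply this construction. The main result is
Theorem~\ref{main}: there are non-normal simplices with $h(P)=1$ and with
arbitrarily long edges, of length at least a constant times the dimension.
Hence no inequality $\ell(P)\geq f(h(P))$ implies normality, whatever the
function $f$ is. This remains so if we require $X_P$ to be Gorenstein,
terminal and smooth in a prescribed codimension. We will also show that no
fixed dilation makes all the simplices of height one normal, and that
Theorem~\ref{pos} is nearly sharp. All our examples are singular, so they do
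not decide Oda's conjecture itself.

The closest earlier examples known to us are those of Cox, Haase, Hibi and
Higashitani \cite{CHHH} and of Laso\'n and Micha{\l}ek \cite{LM}, which show
that the normality of $tP$ is not monotone in $t$. Our obstruction is also
arithmetic. What is new here is that it survives when the edges are long and
the heights are as small as possible.

\section{Introduction}

Let $M$ be a lattice of rank $d\geq1$ and let $P\subset M_{\R}$ be a simple
lattice polytope of dimension $d$. Given a vertex $v$, let $u_1,\dots,u_d$ be
the primitive vectors of $M$ along the edges which leave $v$. If the $i$-th
edge ends in $v+\ell_iu_i$, we will say that $\ell_i$ is its length. The
corner cone $C_v$ is the cone generated by $u_1,\dots,u_d$. Its Hilbert basis
is the set of the non-zero elements of $C_v\cap M$ which are not the sum of
two non-zero elements. It generates the semigroup $C_v\cap M$ and it is
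contained in every set of generators.

\begin{deff}
The height at $v$ is the linear function $\hgt_v$ such that $\hgt_v(u_i)=1$
for each $i$. A box point at $v$ is a point of $M$ of the form $\sum c_iu_i$
with $0\leq c_i<1$. We define $h(P)$ as the largest height of an element of
the Hilbert basis of $C_v$, and $b(P)$ as the largest height of a box point at
$v$, where $v$ varies among all the vertices. We will call $h(P)$ the height
of $P$.
\end{deff}

The Hilbert basis consists of the $u_i$ and of some box points. Therefore
\begin{equation}\label{hb}
1\leq h(P)\leq\max\{1,b(P)\},\qquad b(P)<d.
\end{equation}
A dilation does not change $h(P)$ and $b(P)$. Notice also that each face of a
normal polytope is normal.

{\em Remark.} Some authors define normality with respect to the lattice
affinely generated by $P\cap M$. This makes no difference for
Conjecture~\ref{conj}. Indeed, if $\ell(P)\geq h(P)$, then $P-v$ contains the
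Hilbert basis of $C_v$, and this basis generates $M$.

We now recall how the singularities of $X_P$ are read from the polytope. The
variety is covered by the affine toric varieties associated to the dual cones
of the $C_v$. We will say that a variety is smooth in codimension $c$ if its
singular locus has codimension greater than $c$.

\begin{prop}[See Sections 8.2, 11.1 and 11.4 in \cite{CLS}]\label{sing}
Let $U$ be the affine toric variety of a simplicial cone of maximal dimension,
with primitive generators $\nu_1,\dots,\nu_d$.
\begin{enumerate}
\item $U$ is smooth in codimension $c$ if and only if every set of at most $c$
of the $\nu_i$ is part of a basis of the lattice.
\item $U$ is Gorenstein if and only if the linear function with value $1$ on
all the $\nu_i$ is integral on the lattice.
\item $U$ is terminal if and only if the convex hull of $0,\nu_1,\dots,\nu_d$
contains no other lattice point.
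\end{enumerate}
\end{prop}

In the following, inequalities between vectors are always meant coordinate by
coordinate.

\section{A criterion for the normality of a simplex}

Before looking for counterexamples, we want to see how much of the conjecture
is true for simplices.

\begin{thm}\label{pos}
Let $P$ be a lattice simplex such that $2\ell(P)\geq b(P)+h(P)$. Then $P$ is
normal.
\end{thm}

{\em Proof.} Write $\ell$, $b$ and $h$ for the three invariants. Let $x$ be a
lattice point of $jP$ with $j\geq2$. By induction on $j$, we only have to find
a lattice point $y$ of $P$ such that $x-y\in(j-1)P$.

Write $x=\sum_{i=0}^d\lambda_iv_i$, where the $v_i$ are the vertices,
$\lambda_i\geq0$ and $\sum\lambda_i=j$. We number the vertices so that
$\lambda_0$ is the largest coefficient. Let $v_i-v_0=\ell_iu_i$ with $u_i$
primitive, and let $n_i$ be the integral part of $\lambda_i\ell_i$. Then
\[x-jv_0=w+\sum_{i=1}^dn_iu_i,\]
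where $w$ is a box point at $v_0$. Let $\sigma$ be the linear function with
$\sigma(u_i)=1/\ell_i$. We have $\sigma(x-jv_0)=j-\lambda_0$, and
$\sigma\leq\hgt_{v_0}/\ell$ on $C_{v_0}$. We first split the box point.

\begin{lem}
There are $w',w''\in C_{v_0}\cap M$ such that $w=w'+w''$, $\sigma(w')\leq1$
and $\sigma(w'')\leq1$.
\end{lem}

{\em Proof.} Write $w$ as a sum of elements of the Hilbert basis. Let $w'$ be
the longest initial partial sum, possibly empty, whose height is at most
$\ell$, and let $w''=w-w'$. If $w''\neq0$, then $\hgt_{v_0}(w')>\ell-h$, so
$\hgt_{v_0}(w'')<b-\ell+h\leq\ell$. $\square$

Now we start from $w'$ and we add the terms of $\sum n_iu_i$ one at a time. If
$n_i\geq1$, then
\[\sigma(u_i)=1/\ell_i\leq\lambda_i\leq\lambda_0,\]
so each step increases $\sigma$ by at most $\lambda_0$. At the end $\sigma$
has the value $j-\lambda_0-\sigma(w'')\geq1-\lambda_0$. Let $z$ be the first
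point of this sequence with $\sigma(z)\geq1-\lambda_0$. Either $z=w'$, or the
previous value is less than $1-\lambda_0$. In both cases $\sigma(z)\leq1$.

Both $z$ and $x-jv_0-z$ belong to $C_{v_0}$, so
$z=\sum_{i=1}^d\mu_i(v_i-v_0)$ with $0\leq\mu_i\leq\lambda_i$. Put
$\mu_0=1-\sigma(z)$, which lies between $0$ and $\lambda_0$. Then
$\sum_{i=0}^d\mu_i=1$, so $y=v_0+z=\sum_{i=0}^d\mu_iv_i$ is a lattice point of
$P$, and $x-y=\sum_{i=0}^d(\lambda_i-\mu_i)v_i$ belongs to $(j-1)P$. $\square$

The inequalities (\ref{hb}) give the following two special cases.

\begin{cor}\label{poscor}
A lattice simplex $P$ of dimension $d$ is normal if $\ell(P)\geq b(P)$, and
also if $\ell(P)\geq(d+h(P))/2$.
\end{cor}

Thus a non-normal simplex of bounded height has $\ell(P)$ at most linear in
the dimension. Moreover, if its edges are long, it must have a box point which
is a sum of many elements of a Hilbert basis. Direct sums of cones have such
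box points.

\section{Reduction to a single graded cone}

\begin{deff}
A graded cone of rank $r$ is given by a lattice $\Lambda$, with
$\Z^r\subset\Lambda\subset\Q^r$, and by positive integers $a_1,\dots,a_r$,
called weights, such that:
\begin{enumerate}
\item the function $\deg x=\sum a_ix_i$ is integral on $\Lambda$;
\item each element of $\Lambda\setminus\Z^r$ has at least three non-integral
coordinates.
\end{enumerate}
We will denote by $S$ the semigroup of the non-negative vectors of $\Lambda$.
\end{deff}

Fix a graded cone, an integer $n\geq1$ and a positive common multiple $N$ of
the weights. We extend the degree to $(\R^r)^n$ by adding the degrees of the
$n$ components, and we define
\[P(n,N)=\{x\in(\R^r)^n:\ x\geq0,\ \deg x=N\}.\]
This is a simplex of dimension $nr-1$. Its vertices are the points
$v_e=(N/\deg e)\,e$, where $e$ varies in the standard basis of $(\R^r)^n$, and
they belong to $\Lambda^n$. After a translation by a vertex, it is a lattice
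simplex with respect to
\[M=\{x\in\Lambda^n:\ \deg x=0\}.\]
We have $jP(n,N)=P(n,jN)$, and the lattice points of this dilation are the
elements of $S^n$ of degree $jN$. We will write $x_e$ for the coordinate of
$x$ along $e$.

\begin{prop}\label{edges}
The edge of $P(n,N)$ which joins $v_e$ and $v_{e'}$ has length
$N/\lcm(\deg e,\deg e')$. The height at $v_e$ is the restriction to $M_{\R}$
of the function
\[H_e(x)=\sum_{e'\neq e}\frac{\gcd(\deg e,\deg e')}{\deg e}\,x_{e'}.\]
\end{prop}

{\em Proof.} Put $a=\deg e$ and $a'=\deg e'$, so that
$v_{e'}-v_e=\frac{N}{aa'}(ae'-a'e)$. A vector of $M$ parallel to this edge has
at most two non-zero coordinates, so it is integral by the second condition in
the definition. Hence the primitive vector is $(ae'-a'e)/\gcd(a,a')$. This
gives the length, and $H_e$ has value $1$ on this vector. $\square$

We will say that a non-empty sequence $y_1,\dots,y_s$ in $S^n$ is minimal
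modulo $a$ if $a$ divides the degree of its sum, and no non-empty proper
subsequence has the same property. Such a sequence has at most $a$ terms.
Indeed, if $s>a$, two of the $a+1$ numbers $\deg(y_1+\dots+y_i)$ with
$0\leq i\leq a$ are congruent modulo $a$.

\begin{prop}\label{hilb}
Let $G$ be a set of generators of $S$, and let $G_n\subset S^n$ be the union
of the copies of $G$ in the $n$ factors. The height of each element of the
Hilbert basis of $C_{v_e}$ is of the form $H_e(y_1)+\dots+H_e(y_s)$, where
$y_1,\dots,y_s$ is a sequence in $G_n$ which is minimal modulo $\deg e$.
\end{prop}

{\em Proof.} Put $a=\deg e$. The cone $C_{v_e}$ is defined in $M_{\R}$ by the
inequalities $x_{e'}\geq0$ with $e'\neq e$. Given $x\in S^n$ of degree
divisible by $a$, let
\[\overline{x}=x-\frac{\deg x}{a}\,e\in C_{v_e}\cap M.\]
This map is additive and $H_e(\overline{x})=H_e(x)$. It is also surjective. In
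fact, if $z\in C_{v_e}\cap M$, then $x=z+ke$ belongs to $S^n$ for a large
integer $k$, and $\overline{x}=z$.

Write $x$ as a sum of elements of $G_n$ and divide the terms into sequences
which are minimal modulo $a$. We see that the images of the sums of the
minimal sequences generate $C_{v_e}\cap M$. Therefore they include the Hilbert
basis. $\square$

In particular the height of $P(n,N)$ is bounded independently of $n$ and $N$,
while the edges grow linearly with $N$. The next proposition gives the
obstruction to normality.

\begin{prop}\label{obs}
Let $g\in S$ have degree $p>0$, and let $m$ be a positive integer such that
each $y\in S$ with $y\leq mg$ is an integral multiple of $g$. Suppose that $p$
does not divide $N$, and that $jN/p$ is an integer not greater than $mn$ for
some positive integer $j$. Then $P(n,N)$ is not normal.
\end{prop}

{\em Proof.} Choose integers $m_1,\dots,m_n$ between $0$ and $m$ with sum
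$jN/p$. Then $x=(m_1g,\dots,m_ng)$ is a lattice point of $jP(n,N)$. If the
simplex were normal, there would be $y\in S^n$ of degree $N$ with $y\leq x$.
Each component of $y$ would be an integral multiple of $g$, so $p$ would
divide $N$. $\square$

\section{Reduction to mild singularities}

In this section we show that the singularities of a counterexample can be
improved without changing the height or the least length of an edge. We use
the iterated wedge construction, which replaces each facet by several copies
of it. For smooth toric varieties it appears in \cite{E} and \cite{BBCG}.

Let $P$ be a lattice simplex with vertices $v_0,\dots,v_d$. Let $s_i$ be the
lattice distance from the facet opposite to $v_i$, an affine function whose
linear part is primitive. If $u$ is the primitive vector of an edge directed
from $v_k$ to $v_i$, then $s_i(v_k+u)$ is a positive integer. We define
$\rho(P)$ as the least common multiple of all these integers.

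\begin{prop}\label{wedge}
Let $P$ be a non-normal lattice simplex of dimension $d$ and let $c$ be a
positive multiple of $\rho(P)$. Then there is a non-normal lattice simplex
$P'$ of dimension $c(d+1)-1$ with $h(P')=h(P)$ and $\ell(P')=\ell(P)$, such
that $X_{P'}$ is Gorenstein, terminal and smooth in codimension $2c-1$.
\end{prop}

{\em Proof.} Let $s=(s_0,\dots,s_d):M_{\R}\rightarrow\R^{d+1}$. Consider
$\R^{c(d+1)}$ with basis $f_{ik}$ and coordinates $y_{ik}$, where
$0\leq i\leq d$ and $1\leq k\leq c$. Let $\Sigma(y)\in\R^{d+1}$ be the vector
with $i$-th coordinate $\sum_ky_{ik}$. We define
\[P'=\{y:\ y\geq0,\ \Sigma(y)\in s(P)\},\]
and we take as lattice points the integral $y$ with $\Sigma(y)\in s(M)$. Then
$P'$ is a lattice simplex with vertices $s_i(v_i)f_{ik}$. Its face defined by
$y_{ik}=0$ for all $k\geq2$ is isomorphic to $P$, so $P'$ is not normal.

All the vertices are treated in the same way, so we only study
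$v'=s_0(v_0)f_{01}$. The linear parts of $s_1,\dots,s_d$ identify $M$ with a
sublattice $M_0$ of $\Z^d$ and $C_{v_0}$ with the positive orthant. Write
$v_i-v_0=\ell_iu_i$ with $u_i$ primitive. Then $u_i$ becomes $\rho_i$ times
the $i$-th unit vector, where $\rho_i=s_i(v_0+u_i)$ divides $c$. In the same
way, forgetting the coordinate $y_{01}$ identifies $C_{v'}$ with the positive
orthant and its lattice with
\[\Z^{c-1}\times M_1,\qquad
M_1=\Big\{(y_{ik})_{i\geq1}\in\Z^{cd}:\
\Big(\sum_ky_{ik}\Big)_{i\geq1}\in M_0\Big\}.\]

The primitive edge vectors at $v'$ are the $f_{0k}$ with $k\geq2$ and the
$\rho_if_{ik}$ with $i\geq1$. The edges of the second kind have length
$s_i(v_i)/\rho_i=\ell_i$. Those of the first kind have length $s_0(v_0)$,
which is a positive multiple of $\ell_1$ because $s_0(v_1)=0$. Thus
$\ell(P')=\ell(P)$.

An element of the Hilbert basis of $C_{v'}$ is either one of the $f_{0k}$ or a
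non-negative vector of $M_1$. The summation map $M_1\rightarrow M_0$ is
surjective on the non-negative vectors and it preserves their heights. If
$y\in M_1$ is non-negative, then each decomposition of its image into
non-negative vectors of $M_0$ lifts to a decomposition of $y$, because the
integers $y_{i1},\dots,y_{ic}$ can be distributed separately for each $i$.
Hence $y$ belongs to the Hilbert basis if and only if its image does. This
proves that $h(P')=h(P)$.

It remains to study the singularities, and we can ignore the smooth factor
given by $\Z^{c-1}$. Let $M_0^*\supset\Z^d$ and $M_1^*\supset\Z^{cd}$ be the
dual lattices. Since $\Z^{cd}/M_1\cong\Z^d/M_0$, the points of $M_1^*$ in
$[0,1)^{cd}$ are obtained from the points $\nu$ of $M_0^*$ in $[0,1)^d$ by
repeating each coordinate $c$ times. We have $\rho_i\nu_i\in\Z$ for each $i$.
Moreover a non-zero $\nu$ has at least two non-zero coordinates, because the
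unit vectors are primitive in $M_0^*$. Therefore each non-zero point of
$M_1^*$ in $[0,1)^{cd}$ has at least $2c$ non-zero coordinates, and the sum
$c\sum\nu_i$ of its coordinates is an integer not less than $2$.

The first property shows that any $2c-1$ unit vectors are part of a basis of
$M_1^*$. The second one shows that the sum of the coordinates is integral on
$M_1^*$, and that the convex hull of $0$ and of the unit vectors contains no
other point of $M_1^*$. We conclude by Proposition~\ref{sing}. $\square$

\section{Non-normal simplices with long edges}

We can now describe three families of examples. In the first two the height is
one. The third one shows how far Theorem~\ref{pos} is from being optimal.

\subsection{Simplices of height one}

To obtain height one we take pairwise coprime weights. At a vertex of weight
$a$, this multiplies by $a$ the primitive edge vectors which point to the
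vertices of the other weights. That factor compensates for the length of the
minimal sequences.

\begin{lem}\label{one}
Let $a_1,\dots,a_r$ be pairwise coprime positive integers, with $r\geq3$.
Suppose that $a_1+\dots+a_r=pq$, where $p$ and $q$ are positive integers and
\[q\geq a_i+r-1\qquad\mbox{for each }i.\]
Let $g=\frac1q(1,\dots,1)$ and $\Lambda=\Z^r+\Z g$. Then $\Lambda$ and the
$a_i$ form a graded cone, and every $P(n,N)$ has height one. Moreover
$\deg g=p$, and each $y\in S$ with $y\leq(q-1)g$ is an integral multiple of
$g$.
\end{lem}

{\em Proof.} Clearly $\deg g=p$. Each element of $\Lambda$ can be written as
$kg+z$ with $0\leq k<q$ and $z\in\Z^r$. If $k\neq0$, none of its coordinates
is an integer, so we have a graded cone. The element belongs to $S$ if and
only if $z\geq0$. Thus $S$ is generated by $g$ and by the unit vectors
$e_1,\dots,e_r$, and $z=0$ if the element lies in $S$ and below $(q-1)g$.

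Let $e$ be a copy of $e_i$ in one of the $n$ factors, and put $a=a_i$. By
Proposition~\ref{edges}, the function $H_e$ is at most $1$ on the copies of
$e_i$, and it is equal to $1/a$ on the copies of the other unit vectors. On a
copy of $g$ it is at most
\[\frac1q\Big(1+\frac{r-1}{a}\Big)=\frac{a+r-1}{qa}\leq\frac1a.\]
Consider a sequence of copies of the generators which is minimal modulo $a$.
If it contains a copy of $e_i$, then it has no other term, because
$\deg e_i=a$. Otherwise it has at most $a$ terms, and $H_e$ is at most $1/a$
on each of them. In both cases the values of $H_e$ add up to at most $1$. The
lemma follows from Proposition~\ref{hilb}. $\square$

\begin{prop}\label{ex1}
For each odd positive integer $t$ there is a non-normal lattice simplex $P_t$
with
\[h(P_t)=1,\qquad\ell(P_t)=35\,t,\qquad\dim P_t=924\,t-1.\]
Moreover $\rho(P_t)$ divides $55440$.
\end{prop}

{\em Proof.} We apply Lemma~\ref{one} to the weights $5,7,9,11$, with $p=2$
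and $q=16$. Their sum is $32$ and $16\geq11+3$, as required. Their product is
$3465=15\cdot231$. We define $P_t=P(n,N)$ with $n=231\,t$ and $N=3465\,t$.

This simplex has height one and dimension $4n-1$. By Proposition~\ref{edges}
its shortest edges have length $N/99=35\,t$. The integer $N$ is odd and
$2N/p=15\,n$, so Proposition~\ref{obs} applies with $m=15$ and $j=2$. Hence
$P_t$ is not normal.

Finally, the function $16x_{e'}$ is integral on the lattice and vanishes on
the facet opposite to $v_{e'}$, so it is an integral multiple of the lattice
distance from this facet. If $u$ is the primitive vector directed from $v_e$
to $v_{e'}$, the value of $16x_{e'}$ at $v_e+u$ is
$16\deg e/\gcd(\deg e,\deg e')$. Thus $\rho(P_t)$ divides
$16\cdot3465=55440$. $\square$

We have reached the main theorem.

\begin{thm}\label{main}
For each positive integer $c$ there is a constant $C$ with the following
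property. For each positive integer $L$ there is a lattice simplex $P$ such
that:
\begin{enumerate}
\item $P$ is not normal;
\item $h(P)=1$, $\ell(P)\geq L$ and $\dim P\leq CL$;
\item $X_P$ is Gorenstein, terminal and smooth in codimension $c$.
\end{enumerate}
In particular Conjecture~\ref{conj} is false, and it remains false if $h(P)$
is replaced by any function of $h(P)$.
\end{thm}

{\em Proof.} Let $t$ be the odd number among $L$ and $L+1$. We apply
Proposition~\ref{wedge} to $P_t$ and to the integer $c'=55440\,c$. The
resulting simplex has all the required properties, and its dimension is
$924\,c't-1\leq1848\,c'L$. $\square$

{\em Remark.} The linear growth of the dimension is optimal. Indeed, by
Corollary~\ref{poscor}, a non-normal simplex of height one with $\ell(P)\geq L$
has dimension at least $2L$.

\subsection{Dilations}

The previous obstruction is a parity, so it only concerns the odd dilations.
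We now replace $2$ by an arbitrary modulus.

\begin{thm}\label{dil}
For each positive integer $T$ there is a lattice simplex $P$ of height one
such that none of $P,2P,\dots,TP$ is normal.
\end{thm}

{\em Proof.} Put $p=T+1$, $r=2p$, $D=r!$ and
\[a_i=1+(r+i)D,\qquad i=1,\dots,r.\]
A prime which divides two of these numbers does not divide $D$, so it divides
the difference of their indices. Then it is less than $r$ and it divides $D$,
a contradiction. Thus the $a_i$ are pairwise coprime. They are congruent to
$1$ modulo $p$, so $q=(a_1+\dots+a_r)/p$ is an integer. Moreover
\[q\geq2a_1=2rD+2D+2\geq2rD+r=a_r+r-1.\]
Hence we can use Lemma~\ref{one}.

Let $N=a_1\cdots a_r$, $n=TN$ and $P=P(n,N)$. We have $N\equiv1$ modulo $p$,
so $p$ does not divide $tN$ if $1\leq t\leq T$. Since $tN\leq n$,
Proposition~\ref{obs} applies to $tP=P(n,tN)$ with $m=1$ and $j=p$. $\square$

\subsection{A family with edges close to half the dimension}

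In the last family all the weights are equal to $1$. The graded cone is the
cone over a simplex with an indecomposable lattice point of high degree, of
the kind which is classically used to show that the bound $t\geq d-1$ is sharp
(see \cite{EW} and \cite{BGT}).

\begin{thm}\label{sharp}
Let $k\geq2$ be even and let $n\geq3$ be odd. Then there is a non-normal
lattice simplex $P$ with
\[h(P)=k,\qquad\ell(P)=\frac{nk}{2},\qquad b(P)<2\ell(P),\qquad
\dim P=n(k+2)-1.\]
\end{thm}

{\em Proof.} Choose a prime $q\geq k$ and put $r=k+2$. Let
$\Lambda=\Z^r+\Z g$, where
\[g=\frac1q(q-1,\dots,q-1,\,1,\,k-1)\]
and the entry $q-1$ occurs $k$ times. We give weight $1$ to each coordinate,
so $\deg g=k$. The non-zero points of $\Lambda$ in $[0,1)^r$ are
\[g_i=\Big(1-\frac iq,\dots,1-\frac iq,\ \frac iq,\
\Big\{\frac{i(k-1)}{q}\Big\}\Big),\qquad1\leq i<q,\]
where the braces denote the fractional part. None of their coordinates
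vanishes, so we have a graded cone. The semigroup $S$ is generated by the unit
vectors and by the $g_i$, and
\[\deg g_i=k-\Big\lfloor\frac{i(k-1)}{q}\Big\rfloor\leq k.\]
By looking at the coordinate $i/q$, we see that the only elements of $S$ below
$g=g_1$ are $0$ and $g$.

Let $N=nk/2$ and $P=P(n,N)$. All the edges have length $N$. Since $n$ is odd,
$k$ does not divide $N$. Thus $P$ is not normal, by Proposition~\ref{obs} with
$m=1$ and $j=2$.

Fix a vertex $v_e$. We have $H_e(x)=\deg x-x_e$, and a sequence which is
minimal modulo $1$ has only one term. Hence $h(P)\leq k$ by
Proposition~\ref{hilb}. Let $g'$ be the copy of $g$ in a factor which does not
contain $e$. Then $g'-ke$ belongs to $C_{v_e}\cap M$ and has height $k$. It
belongs to the Hilbert basis, because $g$ is indecomposable in $S$. Therefore
$h(P)=k$.

The primitive edge vectors at $v_e$ are the $e'-e$, so a box point $z$
satisfies $0\leq z_{e'}<1$ for each $e'\neq e$. By adding an integral multiple
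of $e$ we obtain a point $x$ whose $n$ components belong to
$\{0,g_1,\dots,g_{q-1}\}$, and the height of $z$ is $\deg x-x_e$. Either
$x_e>0$ or one component of $x$ vanishes. In both cases this height is less
than $nk=2\ell(P)$. $\square$

{\em Remark.} 1) If $k=q=2$ and $n=3$, we obtain the simplex of $3\times4$
matrices described at the beginning, after multiplying all the coordinates by
$2$.

2) The condition $2\ell(P)\geq b(P)+h(P)$ of Theorem~\ref{pos} cannot be
weakened to $2\ell(P)>b(P)$, even for simplices of height two with arbitrarily
long edges.

3) Let $k$ and $n$ be as in the theorem and let $d=n(k+2)-1$. The least edge
length which forces all the $d$-dimensional lattice simplices of height at
most $k$ to be normal is greater than $\frac{k}{k+2}\cdot\frac{d+1}{2}$ and at
most $\lceil\frac{d+k}{2}\rceil$. Thus the coefficient $1/2$ of $d$ in
Corollary~\ref{poscor} cannot be lowered, even if an arbitrary function of the
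height is added to the bound.

4) We do not know whether $\ell(P)\geq b(P)$ implies normality for all simple
polytopes. A smooth polytope has $b(P)=0$, so a positive answer would include
Oda's conjecture.

\end{document}
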